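\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\kb}{\overline{k}}
\newcommand{\ks}{k^{\mathrm{s}}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Ru}{\mathscr{R}_u}
\newcommand{\Ga}{\mathbb{G}_a}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Almost Levi subgroups as Zariski closures]{Almost Levi subgroups of pseudo-reductive groups as Zariski closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a pseudo-reductive group over a separably closed field. Bate, Martin, R\"ohrle and Sercombe showed that a smooth subgroup $H$ maps onto the geometric reductive quotient of $G$ exactly when it contains an almost Levi subgroup, and that the map is then smooth if the root system is reduced. We give an elementary proof. We obtain the almost Levi subgroup by lifting to $H$ the points of the quotient over the algebraic closure of the prime field, and taking a Zariski closure. Neither the existence theorem for Levi subgroups nor the classification of unipotent isogenies is needed.
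\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One way to understand the subgroups of a group is to compare them with the subgroups of a better known quotient. For pseudo-reductive groups this approach was developed by Bate, Martin, R\"ohrle and Sercombe \cite{BMRS}. The purpose of this paper is to prove their first main theorem directly from the classical theory of linear algebraic groups.

Fix a field $k$, with separable and algebraic closures $\ks\subseteq\kb$, and a pseudo-reductive $k$-group $G$. Write $k'$ for the smallest extension of $k$ over which $\Ru(G_{\kb})$ is defined, and $\pi'\colon G_{k'}\to G':=G_{k'}/\Ru(G_{k'})$ for the resulting reductive quotient. The smooth subgroups of $G$ which map onto $G'$ are described by the following notion from \cite{BMRS}.

\begin{defn}
An \emph{almost Levi subgroup} of $G$ is a smooth subgroup $L$ such that $G(\kb)=\Ru(G_{\kb})(\kb)\rtimes L(\kb)$. Equivalently, $\pi'$ induces a bijection $L(\kb)\to G'(\kb)$. If $L_{k'}\to G'$ is an isomorphism of group schemes, then $L$ is a \emph{Levi subgroup}.
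\end{defn}

\begin{thm}[{\cite[Thm.\ 1.2]{BMRS}}]\label{thm:main}
For a smooth subgroup $H$ of a pseudo-reductive $k$-group $G$, the following hold.
\begin{itemize}
\item[(i)] When $k=\ks$, we have $\pi'(H_{k'})=G'$ if and only if some almost Levi subgroup of $G$ lies in $H$.
\item[(ii)] If $G_{\ks}$ has a reduced root system and $\pi'(H_{k'})=G'$, then $\pi'\colon H_{k'}\to G'$ is smooth.
\end{itemize}
\end{thm}

In \cite{BMRS}, part (i) is reduced to the theorem of Conrad, Gabber and Prasad that a pseudo-split pseudo-reductive group has a Levi subgroup \cite[3.4.6]{CGP}. The reduction is short, and the work lies in that theorem, which rests on the theory of root groups of pseudo-reductive groups. Part (ii) is then obtained by examining each pseudo-simple component \cite[Prop.\ 3.3]{BMRS}. This step uses the classification of unipotent isogenies \cite{PY}, \cite{Va}, and a centrality theorem for the kernel of $G\to R_{k'/k}(G')$.

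Our proof uses none of these results. Suppose $k=\ks$, so that $k$ contains an algebraic closure $F$ of its prime field. By intersecting two open cells, we show that the image of $H(k)$ contains $G'(F)$ for a suitable $F$-structure. The preimage of $G'(F)$ in $H(k)$ has Zariski closure of dimension at most $\dim G'$, because each root contributes only a curve. The identity component of this closure is the required subgroup. Part (ii) follows by comparing two weights. Pseudo-reductivity enters only through the finiteness of the kernel of $G(k)\to G'(k')$, and the construction is the same for all characteristics and root systems.

Several ingredients have precedents. The idea of building a split reductive subgroup from a torus and matched elements of opposite simple root groups goes back to Borel and Tits \cite[7.2]{BT}. It also underlies \cite[3.4.6, C.2.30]{CGP} and \cite[\S5.4]{CP}, and equation \eqref{eq:cells} below is a form of the rank one relation used in those works. Lemma~\ref{lem:finite} is essentially \cite[1.2.1]{CGP}. The comparison of weights is Chevalley's calculation for isogenies; compare \cite[Cor.\ 2.4]{PY}. What appears to be new is the passage through the abstract group $G'(F)$, together with the dimension count. Because of it, we never need a root datum or any commutation relations in $G$ or $H$.

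As a by-product we get a short proof of a second result of the same authors.

\begin{thm}[{\cite[Thm.\ 1.4(i)]{BMRS}}]\label{thm:regular}
Let $T$ be a maximal torus of $G$, and let $H'$ be a smooth subgroup of $G'$ normalised by $\pi'(T_{k'})$. Then the set of smooth subgroups $H$ of $G$ with $\pi'(H_{k'})=H'$ has a largest element, and $T$ normalises this element.
\end{thm}

Section~\ref{sec:prelim} lists the standard facts that we quote. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:regular} in Section~\ref{sec:regular}.

\section{Preliminaries}\label{sec:prelim}

All $k$-groups are affine and of finite type, and their subgroups are closed $k$-subgroup schemes. A smooth connected $k$-group is \emph{pseudo-reductive} if its only smooth connected unipotent normal subgroup is trivial. This property passes from $k$ to $\ks$ by Galois descent \cite[1.1.9]{CGP}. Reductive groups are connected. We identify a smooth $\kb$-group with its group of $\kb$-points.

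\subsection{Groups over a separably closed field}\label{sec:sep}

Suppose $k=\ks$, and let $M$ be a smooth connected $k$-group.

\begin{itemize}
\item[(A)] The $k$-points of a smooth $k$-scheme are dense. The Zariski closure of an abstract subgroup $\Lambda$ of $M(k)$ is a smooth subgroup of $M$, whose base change to $\kb$ is the closure of $\Lambda$ in $M_{\kb}$. See \cite[AG.13.3, 1.3]{Bo}.

\item[(B)] Every torus of $M$ is split and has a smooth connected centraliser. A maximal torus $T$ stays maximal over $\kb$. A surjective homomorphism from $M_{\kb}$ to a smooth group carries $T_{\kb}$ to a maximal torus, and is surjective on Weyl groups. See \cite[8.11, 11.12, 11.14, 11.20, 18.2]{Bo}. The group $N_M(T)$ is smooth, since its identity component is $Z_M(T)$. So by (A), every element of the Weyl group has a representative in $M(k)$.

\item[(C)] For a cocharacter $\lambda$ of $M$, let $Z_M(\lambda)$ be its centraliser, and let $U_M(\lambda)$ be the subgroup of points $g$ with $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}=1$. Multiplication
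\[U_M(-\lambda)\times Z_M(\lambda)\times U_M(\lambda)\to M\]
is an open immersion of $k$-schemes. See \cite[2.1.8]{CGP}.
\end{itemize}

\subsection{Reductive groups and $F$-structures}\label{sec:red}

Let $F$ be the algebraic closure of the prime field in $\kb$. Prime fields are perfect, so $F\subseteq\ks$.

Let $\Gb$ be a reductive $\kb$-group with maximal torus $\Tb$, root system $\Phi$, base $\Delta$ and root groups $U_\alpha$. By Chevalley's existence and isomorphism theorems \cite[9.6.2, 10.1.1]{Sp}, the pair $(\Gb,\Tb)$ has a model over $F$. By an \emph{$F$-structure} we mean such a model together with isomorphisms $x_\alpha\colon\Ga\to U_\alpha$ over $F$, normalised as usual so that each pair $x_\alpha,x_{-\alpha}$ comes from the unitriangular subgroups under a homomorphism $\SL_2\to\Gb$. We have $tx_\alpha(c)t^{-1}=x_\alpha(\alpha(t)c)$ for $t\in\Tb$. The group $\Tb(F)$ consists of the points at which all characters take values in $F$, and $\alpha(\Tb(F))=F^\times$ for each root $\alpha$.

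The following facts can be found in \cite[Ch.\ 7, 8]{Sp} and \cite[13.20]{Bo}.

\begin{itemize}
\item[(D)] The group $\Gb(F)$ is dense in $\Gb$, and is generated by $\Tb(F)$ and the $x_{\pm\alpha}(F)$ for $\alpha\in\Delta$. Multiplication
\[\prod_{\alpha<0}U_\alpha\times\Tb\times\prod_{\alpha>0}U_\alpha\to\Gb\]
is an open immersion defined over $F$. Its image $\Omega$ is the \emph{big cell}.

\item[(E)] For $\alpha\in\Phi$, the centraliser $\Gb_\alpha$ of the torus $(\ker\alpha)^\circ_{\mathrm{red}}$ is reductive with roots $\pm\alpha$. It acts on $\mathbb{P}^1$ through $\PGL_2$, in such a way that $\Tb$ and $U_\alpha$ fix $[1:0]$, every representative of the reflection $s_\alpha$ sends $[1:0]$ to $[0:1]$, and
\[x_{-\alpha}(c)\,[1:0]=[1:c],\qquad x_\alpha(b)\,[0:1]=[b:1].\]

\item[(F)] A smooth connected subgroup of $\Gb$ normalised by $\Tb$ is generated by a subtorus of $\Tb$ and the root groups that it contains.
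\end{itemize}

\section{Constructing almost Levi subgroups}\label{sec:main}

This section contains the proof of Theorem~\ref{thm:main}, followed by an example. Put $\Gb:=G'_{\kb}$, and let $\pi\colon G_{\kb}\to\Gb$ be the quotient map, whose kernel is $\Ru(G_{\kb})$. Surjectivity and smoothness of $H_{k'}\to G'$ can be tested over $\kb$, and $\pi$ is unchanged if we replace $k$ by $\ks$. So we assume throughout the section that $k=\ks$.

\begin{lem}\label{lem:finite}
The group $N:=\{g\in G(k)\mid\pi(g)=1\}$ is finite.
\end{lem}

\begin{proof}
By (A), the closure of $N$ is a smooth subgroup of $G$. It is normal because $G(k)$ is dense, and unipotent because its base change lies in $\Ru(G_{\kb})$. As $G$ is pseudo-reductive, its identity component is trivial.
\end{proof}

For the next two results, let $H$ be a smooth connected subgroup of $G$ with $\pi(H_{\kb})=\Gb$, and let $T$ be a maximal torus of $H$. By (B), $\Tb:=\pi(T_{\kb})$ is a maximal torus of $\Gb$. Since $\ker\pi$ is unipotent, $\pi$ maps every torus isomorphically onto its image. Hence $T$ is maximal in $G$, and we may identify the characters and cocharacters of $T$ with those of $\Tb$. As $T$ is split and $F\subseteq k$, we have
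\begin{equation}\label{eq:torus}
\Tb(F)\subseteq\pi(T(k)).
\end{equation}
We keep the notation of Section~\ref{sec:red}. For $\alpha\in\Phi$, let $S_\alpha$ be the codimension one subtorus of $T$ on which $\alpha$ is trivial.

\begin{prop}\label{prop:points}
There is an $F$-structure on $(\Gb,\Tb)$ such that $\Gb(F)\subseteq\pi(H(k))$.
\end{prop}

\begin{proof}
Start with any $F$-structure. We claim that for each $\alpha\in\Delta$ there is $b_\alpha\in\kb^\times$ such that $x_\alpha(b_\alpha)$ and $x_{-\alpha}(b_\alpha^{-1})$ both lie in $\pi(H(k))$.

Put $M:=Z_H(S_\alpha)$, $U^\pm:=U_M(\pm\alpha^\vee)$ and $Z:=Z_M(\alpha^\vee)$. Then $\pi$ maps $M$ into $\Gb_\alpha$. So it maps $U^\pm$ into $U_{\Gb_\alpha}(\pm\alpha^\vee)=U_{\pm\alpha}$, and $Z$ into $Z_{\Gb_\alpha}(\alpha^\vee)=\Tb$. By (B), there is $n\in N_H(T)(k)$ such that $\pi(n)$ represents $s_\alpha$. Then $n$ acts on $T$ as $s_\alpha$, so it centralises $S_\alpha$ and inverts $\alpha^\vee$. Thus $n\in M(k)$ and $nU^-n^{-1}=U^+$.

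The group $M$ is smooth and irreducible. By (A) and (C), its open subsets $U^-ZU^+$ and $nU^-ZU^+=U^+nZU^+$ have a $k$-point in common, and this point can be written as
\begin{equation}\label{eq:cells}
vzu=wnz_1u_1,\qquad v\in U^-(k),\quad z,z_1\in Z(k),\quad u,u_1,w\in U^+(k).
\end{equation}
Write $\pi(v)=x_{-\alpha}(c)$ and $\pi(w)=x_\alpha(b)$. Apply $\pi$ to \eqref{eq:cells} and let both sides act on $[1:0]$. By (E) we get $[1:c]=[b:1]$. So $bc=1$, which proves the claim.

The simple roots are linearly independent, so some $t\in\Tb$ satisfies $\alpha(t)=b_\alpha$ for all $\alpha\in\Delta$. After conjugating the $F$-structure by $t$, we may take every $b_\alpha$ to be $1$. By \eqref{eq:torus}, the group $\pi(H(k))$ now contains $\Tb(F)$ and all $\Tb(F)$-conjugates of $x_{\pm\alpha}(1)$ for $\alpha\in\Delta$. These generate $\Gb(F)$ by (D).
\end{proof}

Fix such an $F$-structure, and set
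\[\Lambda:=\{h\in H(k)\mid\pi(h)\in\Gb(F)\}.\]
Thus $\pi(\Lambda)=\Gb(F)$. Let $J$ be the Zariski closure of $\Lambda$, which is a smooth subgroup of $H$ by (A).

\begin{lem}\label{lem:dim}
We have $\dim J\leq\dim\Gb$.
\end{lem}

\begin{proof}
For each $\alpha\in\Phi$ choose $u_\alpha\in\Lambda$ with $\pi(u_\alpha)=x_\alpha(1)$. The morphism $s\mapsto su_\alpha s^{-1}u_\alpha^{-1}$ sends the dense subset $S_\alpha(k)$ of the connected group $S_\alpha$ into $N$, which is finite by Lemma~\ref{lem:finite}. So this morphism is constant, and $S_\alpha$ centralises $u_\alpha$. Therefore the closure of
\[C_\alpha:=\{1\}\cup\{tu_\alpha t^{-1}\mid t\in T(k)\}\]
has dimension at most $\dim T/S_\alpha=1$. It follows that the closure of
\[X:=N\cdot\prod_{\alpha<0}C_\alpha\cdot T(k)\cdot\prod_{\alpha>0}C_\alpha\ \subseteq\ G(k)\]
has dimension at most $|\Phi|+\dim T=\dim\Gb$.

By \eqref{eq:torus} we have $\pi(C_\alpha)\supseteq x_\alpha(F)$, so $\pi(X)\supseteq\Omega(F)$ by (D). Since $X$ is a union of cosets of $N$, it contains $\Lambda\cap\pi^{-1}(\Omega)$. This last set is dense in $J_{\kb}\cap\pi^{-1}(\Omega)$, which is an open neighbourhood of the identity in $J_{\kb}$. The inequality follows.
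\end{proof}

These results give the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (i). An almost Levi subgroup maps onto $\Gb$, and hence so does any subgroup containing it. Conversely, suppose $\pi(H_{\kb})=\Gb$. As $\Gb$ is connected, $H^\circ$ also maps onto $\Gb$. Apply the construction above to $H^\circ$, and put $L:=J^\circ$.

The closed subgroup $\pi(J_{\kb})$ contains the dense subgroup $\Gb(F)$. So $J_{\kb}$ maps onto $\Gb$, and therefore so does $L_{\kb}$. By Lemma~\ref{lem:dim}, the kernel $E$ of $L(\kb)\to\Gb$ is finite. Since $\Gb$ is reductive, $\Ru(L_{\kb})$ lies in $E$, so $L$ is reductive. A finite normal subgroup of a connected reductive group is central, and so consists of semisimple elements. But the elements of $E$ are unipotent. Hence $E=1$, and $L$ is an almost Levi subgroup of $G$ contained in $H$.

For (ii), take $L\subseteq H$ as above. Let $T$ be a maximal torus of $L$. As before, $T$ is maximal in $G$, and we identify $T_{\kb}$ with its image $\Tb$. Let $\beta$ be a root of $L_{\kb}$, and let $y_\beta\colon\Ga\to L_{\kb}$ parametrise its root group. The image of this root group in $\Gb$ is connected, unipotent, one-dimensional and normalised by $\Tb$. By (F) it equals $U_\alpha$ for some $\alpha\in\Phi$. So
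\[\pi(y_\beta(s))=x_\alpha(P(s))\]
for a non-zero polynomial $P$ with $P(0)=0$. Conjugating by $t\in\Tb$ gives $P(\beta(t)s)=\alpha(t)P(s)$. Thus $\alpha=q\beta$ whenever $s^q$ occurs in $P$.

Both $\alpha$ and $\beta$ are roots of $G$, that is, non-zero weights of $T$ on $\Lie(G)$. Indeed, $\Lie(L)$ is a submodule of $\Lie(G)$, and $\Lie(\Gb)$ is a quotient of $\Lie(G_{\kb})$ because $\ker\pi$ is smooth. The root system of $G$ is reduced, so $q=1$ and $P$ is linear. Hence $d\pi$ is injective on each root space of $\Lie(L_{\kb})$, as it is on $\Lie(T_{\kb})$. Its kernel on $\Lie(L_{\kb})$ is spanned by weight vectors, and so is zero. Since $\dim L=\dim\Gb$, it follows that $d\pi$ maps $\Lie(L_{\kb})$, and hence $\Lie(H_{\kb})$, onto $\Lie(\Gb)$. A homomorphism of smooth groups with surjective differential is smooth \cite[1.63]{Mi}, and (ii) follows.
\end{proof}

\begin{rem}
In the proof of (ii), the map $L_{\kb}\to\Gb$ is bijective with bijective differential, so $L$ is a Levi subgroup. Taking $H=G$, we recover the existence of Levi subgroups \cite[3.4.6]{CGP} when $k=\ks$ and the root system is reduced.
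\end{rem}

The next example shows why the elements of opposite root groups in Proposition~\ref{prop:points} cannot be chosen independently.

\begin{example}
Let $k'/k$ be a non-trivial finite purely inseparable extension, and let $G$ be the Weil restriction $R_{k'/k}(\SL_2)$. Then $\pi$ identifies $G(k)$ with $\SL_2(k')$. A Levi subgroup $L$ of $G$ is isomorphic to $\SL_2$ over $k$. Automorphisms of $\SL_2$ preserve traces, so every element of $L(k)$ has its trace in $k$. The trace of $x_\alpha(b)x_{-\alpha}(c)$ is $2+bc$. Hence, for $b,c\in k'$, the elements $x_\alpha(b)$ and $x_{-\alpha}(c)$ can lie in a common Levi subgroup only if $bc\in k$.
\end{example}

\section{Regular subgroups}\label{sec:regular}

We end by applying Proposition~\ref{prop:points} to subgroups normalised by a maximal torus. The field $k$ is now arbitrary.

\begin{lem}\label{lem:regular}
Fix an $F$-structure on $(\Gb,\Tb)$, and let $Y$ be a smooth subgroup of $\Gb$ normalised by $\Tb$. Then $Y\cap\Gb(F)$ is dense in $Y$.
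\end{lem}

\begin{proof}
Let $D$ be the closure of $Y\cap\Gb(F)$, and put $S:=(Y\cap\Tb)_{\mathrm{red}}$. Every smooth subgroup of $\Tb$ is cut out by characters, and so is defined over $F$. Hence $S\subseteq D$, and then $Y^\circ\subseteq D$ by (F). By the conjugacy of maximal tori in $(Y\Tb)^\circ=Y^\circ\Tb$, each coset of $Y^\circ$ in $Y$ contains an element $h$ normalising $\Tb$. It suffices to show that $h\in D$.

Write $h=nt$ with $n\in N_{\Gb}(\Tb)(F)$ and $t\in\Tb$. Let $m$ be the order of the Weyl group, so that $h^m\in S$ and $n^m\in\Tb(F)$. The commutators of $h$ with elements of $\Tb$ lie in $S$, so $n$ and $t$ commute modulo $S$. Thus $t^mS=n^{-m}S$ is an $F$-point of the torus $\Tb/S$. As $F$ is algebraically closed, $tS$ is also an $F$-point, and it lifts to some $t_0\in\Tb(F)$. Then $nt_0\in hS\cap\Gb(F)\subseteq D$, so $h\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
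Put $\Gamma:=\{g\in G(\ks)\mid\pi(g)\in H'(\kb)\}$. Since $k'/k$ is purely inseparable, $\Gamma$ is Galois-stable, so its closure descends to a smooth subgroup $H$ of $G$. By (A), $H$ is normalised by $T$ and contains every smooth subgroup of $G$ which maps into $H'$. Now apply Proposition~\ref{prop:points} to $G_{\ks}$ and $T_{\ks}$. For the resulting $F$-structure, $\pi(\Gamma)$ contains $H'(\kb)\cap\Gb(F)$, which is dense in $H'_{\kb}$ by Lemma~\ref{lem:regular}. Hence $\pi'(H_{k'})=H'$.
\end{proof}

\end{document}
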